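\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,parskip,tikz}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\df}[1]{\textbf{\emph{#1}}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rrp}{\rr_{\geq}}
\newcommand{\rrpp}{\rr_{>}}
\newcommand{\zzp}{\zz_{\geq}}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\mm}[1]{\mathbf{#1}}
\newcommand{\xx}{\vv x}
\newcommand{\yy}{\vv y}
\newcommand{\zv}{\vv z}
\newcommand{\uu}{\vv u}
\newcommand{\ww}{\vv w}
\newcommand{\cc}{\vv c}
\newcommand{\ff}{\vv f}
\newcommand{\kk}{\vv\kappa}
\newcommand{\bb}{\vv\beta}
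\newcommand{\gm}{\vv\gamma}
\newcommand{\FF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\WRz}{WR\textsubscript{0}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}

\title{A characterization of the reaction networks that have complex-balanced realizations for all rate constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rate constants of a mass-action model are seldom known, so one wants stability criteria that do not involve them. The Deficiency Zero Theorem is such a criterion: a weakly reversible deficiency zero (\WRz) network has the Horn--Jackson Lyapunov function for all rate constants. A few other families of networks are known to share this property. Here we find all networks that have it. We prove that a network has the Horn--Jackson Lyapunov function for all rate constants if and only if it has a complex-balanced realization for all rate constants. This happens precisely when \emph{every elementary flux mode has a \WRz\ realization} and two linear programming conditions hold. The condition on the modes is also necessary for persistence, if persistence is to survive the deletion of reactions and affine changes of the complexes. We give an algorithm that tests the criterion, in polynomial time when the rank is bounded, and we show that the general problem is coNP-complete, even for reversible networks.
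\end{abstract}

\section{Introduction}

A \emph{mass-action system} is a system of differential equations
\begin{equation}\label{eq:intro}
 \frac{d\xx}{dt}=\sum_{e\in E}\kappa_e\,\xx^{\yy_e}(\yy_e'-\yy_e),\qquad \xx\in\rrpp^n,
\end{equation}
built from a network of reactions $\yy_e\to\yy_e'$ and from rate constants $\kappa_e>0$. Such systems can be multistable, oscillatory or chaotic. In a model from chemistry or cell biology the network is usually known far better than the constants, so it matters which networks exclude such behaviour for \emph{every} choice of $\kk$.

The classical answer uses the function
\begin{equation}\label{eq:L}
 L(\xx)=\sum_{i=1}^n x_i(\log x_i-\log x_i^*-1).
\end{equation}
Horn and Jackson~\cite{HJ} showed that $L$ is a strict Lyapunov function whenever $\xx^*$ is a complex-balanced steady state, and they called systems with this Lyapunov function \emph{quasi-thermodynamic}. A network is complex-balanced for all rate constants if and only if it is weakly reversible and has deficiency zero (\WRz)~\cite{Horn,Fein72}. However, these are not the only networks that are quasi-thermodynamic for all rate constants. Feinberg's reversible star-like networks~\cite{FeinBook} have this property and can have any deficiency. Further examples arise because different networks can generate the same equations~\cite{CJYeff}. Single-target networks with an interior target~\cite{CJYst} and the complete graph on three collinear complexes~\cite{BCS} have a complex-balanced \emph{realization} for all rate constants; one also says that they are always \emph{disguised toric}. Two questions follow.
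\begin{quote}
\emph{Which networks are quasi-thermodynamic for all rate constants? Which networks have a complex-balanced realization for all rate constants?}
\end{quote}

To our knowledge neither class has been characterized. The closest results are these. Buxton, Craciun, Deshpande and Pantea~\cite{BCDP} determined the networks that have a \WRz\ realization for all rate constants, which form a proper subclass of both. Boros, Craciun, Henriksson, Jin and Rojas La Luz~\cite{BCHJR} showed that disguised toricity is governed by a polyhedral cone of fluxes, and M\"uller, Deshpande and Regensburger~\cite{MDR} eliminated the concentrations from this description. For a given network one can compute that cone and then obtain the disguised toric rate constants by quantifier elimination. This does not identify the networks for which all rate constants qualify. Nor does it bear on the first question, since a quasi-thermodynamic system need not have a complex-balanced realization (Example~\ref{ex:schlogl}).

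We answer both questions with an idea from the algorithm of Craciun, Jin and Yu~\cite{CJY} for finding the \WRz\ realization of a single system $\dot\xx=\sum_i\xx^{\yy_i}\ww_i$. That algorithm computes the generators of the cone of non-negative relations among the $\ww_i$. It requires their supports to be disjoint, and on each support it checks that the $\yy_i$ form a simplex into which the $\ww_i$ point. We apply the same test to the generators of the flux cone of a network, its \emph{elementary modes}, but we let their supports overlap. The main step is Lemma~\ref{lem:key}: on a single mode, the mere decrease of $L$ forces a \WRz\ realization. The reduction of a stability inequality to the generators of the flux cone goes back to Clarke~\cite{Clarke}.

Our main result is Theorem~\ref{thm:main}. The two questions have the same answer, and it is a finite geometric condition on the network. If the condition fails, then on a non-empty open set of rate constants no function of the form \eqref{eq:L} is non-increasing along all solutions.

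Section~\ref{sec:bg} recalls realizations, complex balance and flux cones. Section~\ref{sec:modes} treats elementary modes, and Section~\ref{sec:all} contains the characterization. In Section~\ref{sec:alg} we give an algorithm and prove coNP-completeness. In Section~\ref{sec:pers} we show that the condition on modes is also forced by a dynamical requirement that mentions no Lyapunov function. Section~\ref{sec:ext} covers polynomial systems with unspecified coefficients and detailed-balanced realizations.

\section{Background}\label{sec:bg}

We write $\rrp^n$ and $\rrpp^n$ for the closed and open positive orthants, $\vv1$ for the vector of ones, and $\xx^{\yy}=\prod_i x_i^{y_i}$. The maps $\uu\mapsto e^{\uu}$ and $\xx\mapsto\log\xx$ act on each coordinate. For a finite set $U\subset\rr^n$, let $S(U)=\Span\{\yy'-\yy:\yy,\yy'\in U\}$. The facts that we use about polyhedra and total unimodularity can be found in~\cite{Sch}.

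\subsection{Euclidean embedded graphs and realizations}

\begin{defn}
An \df{E-graph} is a finite simple directed graph $G=(V,E)$ with $V\subset\rrp^n$ and without isolated vertices. A \df{network} is a non-empty E-graph with $V\subset\zzp^n$. An edge $e=\yy_e\to\yy_e'$ has \df{source} $\yy_e$ and \df{edge vector} $\gm_e=\yy_e'-\yy_e$. The set of sources is $V_s$, and the \df{associated linear space} is $S=\Span\{\gm_e: e\in E\}$. Its dimension $s$ is the \df{rank} of $G$.
\end{defn}

An E-graph is \df{weakly reversible} if each of its connected components is strongly connected. If there are $\ell$ components, its \df{deficiency} is $\delta=|V|-\ell-s$. For weights $\kk\in\rrp^E$, put
\[
 \ww_{\yy}(\kk)=\sum_{e:\,\yy_e=\yy}\kappa_e\gm_e,\qquad
 \ff_{\kk}(\xx)=\sum_{\yy\in V_s}\xx^{\yy}\,\ww_{\yy}(\kk).
\]
We call $\ww_{\yy}(\kk)$ the \df{net direction vector} at $\yy$. Thus \eqref{eq:intro} reads $\dot\xx=\ff_{\kk}(\xx)$. By \df{rate constants} we always mean strictly positive weights. A positive solution stays in its \df{invariant polyhedron} $(\xx_0+S)\cap\rrpp^n$.

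\begin{defn}
A \df{realization} of a vector field $\ff$ is an E-graph with rate constants whose vector field is $\ff$. The empty graph counts as a \WRz\ realization of the zero field.
\end{defn}

Monomials are linearly independent, so two weighted E-graphs realize the same field exactly when their net direction vectors agree at every point. We often describe a realization by non-negative numbers $J_{\yy\yy'}$, with an edge $\yy\to\yy'$ whenever $J_{\yy\yy'}>0$. These numbers are \df{balanced} if $\sum_{\yy'}J_{\yy\yy'}=\sum_{\yy'}J_{\yy'\yy}$ for each $\yy$. Balanced weights are sums of directed cycles, so their graph is weakly reversible.

\begin{lem}[\cite{FH}]\label{lem:span}
The net direction vectors of a weakly reversible E-graph with rate constants span its associated linear space.
\end{lem}
\begin{proof}
Let $\uu$ be orthogonal to all net direction vectors. If a vertex maximizes $\ip{\uu}{\cdot}$ on its component, then so do all targets of its edges. By strong connectivity $\ip{\uu}{\cdot}$ is constant on each component, so $\uu\in S^\perp$.
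\end{proof}

\subsection{Complex-balanced and quasi-thermodynamic systems}

A system with rate constants $\kk$ is \df{complex-balanced} at $\xx^*\in\rrpp^n$ if the fluxes $\kappa_e(\xx^*)^{\yy_e}$ are balanced. The function \eqref{eq:L} is non-increasing along all positive solutions of $\dot\xx=\ff(\xx)$ exactly when
\begin{equation}\label{eq:H}
 \ip{\ff(\xx)}{\log\xx-\log\xx^*}\le0\quad\text{for all }\xx\in\rrpp^n .
\end{equation}
We call \eqref{eq:H} the \df{entropy inequality} with \df{centre} $\xx^*$. A centre is always a steady state: put $\log\xx=\log\xx^*+t\uu$, divide by $t>0$, and let $t\to0$.

\begin{defn}[\cite{HJ}]
A mass-action system is \df{quasi-thermodynamic} if it satisfies \eqref{eq:H} for some $\xx^*$, and both the set of positive steady states and the set where equality holds in \eqref{eq:H} are equal to $\{\xx:\log\xx-\log\xx^*\in S^\perp\}$.
\end{defn}

Such a system has exactly one steady state in each invariant polyhedron, and this steady state is asymptotically stable there~\cite{HJ}. We use the following results.

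\begin{thm}[\cite{HJ,Horn,Fein72}]\label{thm:HJ}
A system that is complex-balanced at one positive state is complex-balanced at every positive steady state. It is quasi-thermodynamic, and every positive steady state is a centre. A \WRz\ E-graph is complex-balanced for all rate constants.
\end{thm}

\begin{thm}[\cite{Boros}]\label{thm:boros}
Every weakly reversible mass-action system has a positive steady state.
\end{thm}

\subsection{The flux cone and its elementary modes}

Let $\mm\Gamma$ and $\mm Y$ be the matrices whose columns, indexed by $e\in E$, are $\gm_e$ and $\yy_e$ respectively. The \df{flux cone} is $\FF=\ker\mm\Gamma\cap\rrp^E$, and we write $\FF_>=\ker\mm\Gamma\cap\rrpp^E$. A state $\xx^*\in\rrpp^n$ is a steady state of $\ff_{\kk}$ exactly when $(\kappa_e(\xx^*)^{\yy_e})_{e}\in\FF$. In particular $\ff_{\bb}(\vv1)=\vv0$ for every $\bb\in\FF$.

Fix one generator of each extreme ray of $\FF$, and call these vectors the (elementary) \df{modes}. A non-zero $\cc\in\FF$ spans an extreme ray if and only if every vector of $\ker\mm\Gamma$ supported in $\supp\cc$ is a multiple of $\cc$. Each $\bb\in\FF$ is a non-negative combination of modes supported in $\supp\bb$. We write $V(\cc)=\{\yy_e:c_e>0\}$ for the set of sources of a mode.

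The network is \df{consistent} if $\FF_>\neq\emptyset$. In that case $\FF_>$ is dense in $\FF$, every edge lies in a mode, and the modes span $\ker\mm\Gamma$.

\section{Main results}

Throughout this section $G=(V,E)$ is a network.

\subsection{\WRz\ realizations of elementary modes}\label{sec:modes}

\begin{defn}
A mode $\cc$ is \df{inward} if
\[
 \ww_{\yy}(\cc)\in\Cone\{\yy'-\yy:\yy'\in V(\cc)\}\quad\text{for every }\yy\in V(\cc).
\]
The network is \df{modewise \WRz} if all its modes are inward.
\end{defn}

The name is justified by Lemma~\ref{lem:key}. In the next two lemmas $\cc$ is a mode, $V(\cc)=\{\yy_1,\dots,\yy_p\}$, and $\ww_i=\ww_{\yy_i}(\cc)$.

\begin{lem}\label{lem:rel}
We have $\sum_i a_i\ww_i=\vv0$ if and only if $a_1=\dots=a_p$. Hence the $\ww_i$ span a space of dimension $p-1$. If they all lie in $S(V(\cc))$, then they span it, and $\yy_1,\dots,\yy_p$ are affinely independent.
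\end{lem}
\begin{proof}
Multiply $c_e$ by $a_i$ whenever $\yy_e=\yy_i$. The resulting vector is supported in $\supp\cc$, and $\mm\Gamma$ maps it to $\sum_ia_i\ww_i$. So this sum vanishes exactly when the vector is a multiple of $\cc$. The last claim holds because $\dim S(V(\cc))\le p-1$, with equality only for affinely independent points.
\end{proof}

For $\uu\in\rr^n$, let $I(\uu)$ be the set of indices $i$ that maximize $\ip{\yy_i}{\uu}$.

\begin{lem}\label{lem:key}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The mode $\cc$ is inward.
\item The field $\ff_{\cc}$ has a \WRz\ realization.
\item $\ip{\ff_{\cc}(e^{\uu})}{\uu}\le0$ for all $\uu\in\rr^n$.
\item $\sum_{i\in I(\uu)}e^{\ip{\yy_i}{\zv}}\ip{\ww_i}{\uu}\le0$ for all $\uu\in\zz^n$ and $\zv\in\rr^n$.
\end{enumerate}
If they hold and $p\geq 2$, then $\ff_{\cc}$ is realized by balanced weights $J^{\cc}$ that form a strongly connected graph on the affinely independent set $V(\cc)$.
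\end{lem}
\begin{proof}
If $p=1$, then $\ww_1=\vv0$ and all four statements hold. In that case we put $J^{\cc}=0$. Assume $p\ge2$.

(a)$\Rightarrow$(b). By Lemma~\ref{lem:rel} the $\yy_i$ are affinely independent. Write $\ww_i=\sum_{j\ne i}J_{ij}(\yy_j-\yy_i)$ with $J_{ij}\ge0$. Then
\[
 \vv0=\sum_i\ww_i=\sum_j\Big(\sum_iJ_{ij}-\sum_iJ_{ji}\Big)\yy_j,
\]
and the coefficients on the right add up to zero. By affine independence they all vanish, so $J$ is balanced. If $U$ is a connected component of the graph of $J$ on $\{1,\dots,p\}$, then balance gives $\sum_{i\in U}\ww_i=\vv0$. By Lemma~\ref{lem:rel}, $U$ contains every index. So the graph is strongly connected, and its deficiency is $p-1-(p-1)=0$.

(b)$\Rightarrow$(c). Since $\ff_{\cc}(\vv1)=\vv0$, this follows from Theorem~\ref{thm:HJ}.

(c)$\Rightarrow$(d). Apply (c) at $\zv+t\uu$ to get
\[
 \sum_i e^{\ip{\yy_i}{\zv}}e^{t\ip{\yy_i}{\uu}}\big(\ip{\ww_i}{\zv}+t\ip{\ww_i}{\uu}\big)\le0 .
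\]
Divide by $t\exp(t\max_i\ip{\yy_i}{\uu})$ and let $t\to\infty$.

(d)$\Rightarrow$(a). Let $\uu$ be an integer vector orthogonal to $S(V(\cc))$. Then $I(\uu)$ and $I(-\uu)$ contain all indices, so $\sum_ie^{\ip{\yy_i}{\zv}}\ip{\ww_i}{\uu}=0$ for all $\zv$. The $\yy_i$ are distinct, so $\ip{\ww_i}{\uu}=0$ for each $i$. Such vectors $\uu$ span $S(V(\cc))^\perp$, and therefore each $\ww_i$ lies in $S(V(\cc))$. By Lemma~\ref{lem:rel} the $\yy_i$ are affinely independent, and $\ww_i=\sum_{j\neq i}J_{ij}(\yy_j-\yy_i)$ with real coefficients $J_{ij}$.

It remains to show that these coefficients are non-negative. Fix $j$. Choose $\uu\in\zz^n$ and $q>0$ with $\ip{\yy_i-\yy_j}{\uu}=q$ for all $i\ne j$. Then $I(\uu)=\{i:i\ne j\}$, and $\ip{\ww_i}{\uu}=-qJ_{ij}$ for $i\neq j$. So (d) gives
\[
 \sum_{i\ne j}e^{\ip{\yy_i}{\zv}}J_{ij}\ge0\quad\text{for all }\zv .
\]
Now fix $i\ne j$, and choose $\zv$ with $\ip{\yy_k-\yy_i}{\zv}=-t$ for all $k\ne i$. Dividing by $e^{\ip{\yy_i}{\zv}}$ and letting $t\to\infty$ gives $J_{ij}\ge0$.
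\end{proof}

The step (a)$\Rightarrow$(b) is the argument of~\cite{CJY} for one generator. Condition (d) resembles the sweep test for endotactic networks~\cite{CNP}. The realizations of different modes can now be added.

\begin{lem}\label{lem:glue}
Let $G$ be modewise \WRz.
\begin{enumerate}[label=(\roman*)]
\item If $\bb=\sum_{\cc}\lambda_{\cc}\cc$ with $\lambda_{\cc}\ge0$, then the weights $J=\sum_{\cc}\lambda_{\cc}J^{\cc}$ on $V_s$ are balanced and realize $\ff_{\bb}$.
\item If $\kk\in\rrp^E$ and $\xx^*$ is a positive steady state of $\ff_{\kk}$, then $\ff_{\kk}$ has a realization with vertices in $V_s$ that is complex-balanced at $\xx^*$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) holds because net direction vectors and the balance equations are linear in the weights. For (ii), apply (i) to $\beta_e=\kappa_e(\xx^*)^{\yy_e}$, and give the edge $\yy\to\yy'$ the rate constant $J_{\yy\yy'}/(\xx^*)^{\yy}$. The net direction vector at $\yy$ is then $\ww_{\yy}(\bb)/(\xx^*)^{\yy}=\ww_{\yy}(\kk)$, and the fluxes at $\xx^*$ are $J$.
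\end{proof}

In a network of deficiency zero, $\ker\mm\Gamma$ is the cycle space of the graph. The modes are then directed cycles, which are clearly inward. So the following theorem extends both halves of the Deficiency Zero Theorem.

\begin{thm}\label{thm:dich}
Let $G$ be modewise \WRz, and let $\kk\in\rrpp^E$. If $\sum_{\yy\in V_s}a_{\yy}\ww_{\yy}(\kk)=\vv0$ for some numbers $a_{\yy}>0$, then $\ff_{\kk}$ has a complex-balanced realization. Otherwise some linear function increases strictly along every positive solution, so there are no positive steady states and no positive periodic orbits.
\end{thm}
\begin{proof}
In the first case $\beta_e=a_{\yy_e}\kappa_e$ defines an element of $\FF$. Take $J$ from Lemma~\ref{lem:glue}(i). The weights $J_{\yy\yy'}/a_{\yy}$ form a weakly reversible realization of $\ff_{\kk}$. By Theorem~\ref{thm:boros} there is a positive steady state, and Lemma~\ref{lem:glue}(ii) applies. In the second case Stiemke's theorem gives a vector $\uu$ such that the numbers $\ip{\uu}{\ww_{\yy}(\kk)}$ are non-negative and not all zero. Then $\ip{\uu}{\ff_{\kk}(\xx)}>0$ on $\rrpp^n$.
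\end{proof}

\subsection{Networks with complex-balanced realizations for all rate constants}\label{sec:all}

In~\cite{CJY} the supports of the generators are the components of the realization. Here the components are obtained by merging modes that overlap.

\begin{defn}
The \df{blocks} of $G$ are the classes of the finest partition of $V_s$ in which every set $V(\cc)$ lies in one class. For a source $\yy$ in the block $B$, let
\[
 \mathcal K_{\yy}=\Cone\{\yy'-\yy:\yy'\in B\}.
\]
\end{defn}

\begin{lem}\label{lem:WR}
Suppose $G$ is consistent and modewise \WRz, and $\gm_e\in\mathcal K_{\yy_e}$ for every edge $e$. Then for all $\kk\in\rrpp^E$ the field $\ff_{\kk}$ has a weakly reversible realization whose components are the blocks. Moreover, the vectors $\ww_{\yy}(\kk)$ span $S$, and $S=\sum_BS(B)$.
\end{lem}
\begin{proof}
No block is a single point, because $\gm_e\ne\vv0$. Let $\bb$ be the sum of all modes, and let $J=\sum_{\cc}J^{\cc}$. By Lemma~\ref{lem:key}, the graph of $J$ is weakly reversible and its components are the blocks.

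Write $\kk=\varepsilon\bb+\kk'$ with $\varepsilon>0$ and $\kk'\in\rrp^E$. Since $\gm_e\in\mathcal K_{\yy_e}$, the field $\ff_{\kk'}$ is realized by edges that join vertices of the same block. Adding these edges to $\varepsilon J$ gives the required realization. By Lemma~\ref{lem:span}, the vectors $\ww_{\yy}(\kk)\in S$ span $\sum_BS(B)$. This space contains every $\gm_e$, so it equals $S$.
\end{proof}

For the converse we need the entropy inequality on the boundary of the flux cone, where the modes lie. The difficulty is that a given steady state need not be a centre, and centres may escape to infinity as rate constants tend to zero. The next lemma avoids this by working at non-degenerate steady states. Its use of Sard's theorem is in the spirit of~\cite{FHP}, and the map $\Psi$ below also appears in~\cite{BCHJR}.

\begin{lem}\label{lem:dense}
Let $D$ be the set of $\kk\in\rrpp^E$ for which $\ff_{\kk}$ satisfies the entropy inequality with some centre. If $D$ is dense in $\rrpp^E$, then $G$ is consistent and
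\begin{equation}\label{eq:flux}
 \ip{\ff_{\bb}(e^{\uu})}{\uu}\le0\quad\text{for all }\bb\in\FF,\ \uu\in\rr^n .
\end{equation}
\end{lem}
\begin{proof}
A centre is a positive steady state, so $G$ is consistent. The set $\FF_>$ is open in $\ker\mm\Gamma$. Define
\[
 \Psi\colon\FF_>\times\rr^n\to\rrpp^E,\qquad \Psi(\bb,\zv)=\big(\beta_ee^{-\ip{\yy_e}{\zv}}\big)_{e\in E}.
\]
The image of $\Psi$ is the set of $\kk$ for which a positive steady state exists. This set is semialgebraic by the Tarski--Seidenberg theorem, and it is dense, so it has non-empty interior~\cite{BCR}. By Sard's theorem, the derivative of $\Psi$ is surjective at some point.

Up to an invertible diagonal factor, the derivative of $\Psi$ at $(\bb,\zv)$ is
\[
 (\vv b,\vv\zeta)\mapsto\vv b-\diag(\bb)\mm Y^\top\vv\zeta,\qquad \vv b\in\ker\mm\Gamma,\ \vv\zeta\in\rr^n.
\]
It is surjective exactly when the matrix
\[
 \mm M(\bb)=\mm\Gamma\diag(\bb)\mm Y^\top=\sum_{e}\beta_e\gm_e\yy_e^\top
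\]
has image $S$. Let $\mathcal R$ be the set of $\bb\in\FF_>$ with this property. It is non-empty, and it is the set where some $s\times s$ minor of $\mm M(\bb)$ does not vanish. Hence $\mathcal R$ is open and dense in $\FF_>$. On $\mathcal R\times\rr^n$ the map $\Psi$ is a submersion, hence open. Therefore the points $(\bb,\zv)$ with $\Psi(\bb,\zv)\in D$ are dense in $\mathcal R\times\rr^n$.

Take such a point, let $\kk=\Psi(\bb,\zv)$, and let $e^{\vv a}$ be a centre for $\ff_{\kk}$. Since $\ff_{\kk}(e^{\zv+\uu})=\ff_{\bb}(e^{\uu})$, the function
\[
 \varphi(\uu)=\ip{\ff_{\bb}(e^{\uu})}{\uu+\zv-\vv a}
\]
is non-positive, and $\varphi(\vv0)=0$. So $\vv0=\nabla\varphi(\vv0)=\mm M(\bb)^\top(\zv-\vv a)$. As $\mm M(\bb)$ has image $S$, we get $\zv-\vv a\in S^\perp$. Thus $\varphi(\uu)=\ip{\ff_{\bb}(e^{\uu})}{\uu}$. This proves \eqref{eq:flux} for a dense set of $\bb\in\FF$, and the general case follows by continuity.
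\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
For a network $G$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For all rate constants, $\ff_{\kk}$ has a complex-balanced realization.
\item For all rate constants, the system $(G,\kk)$ is quasi-thermodynamic.
\item For a dense set of rate constants, $\ff_{\kk}$ satisfies the entropy inequality with some centre.
\item The network is consistent, all its modes are inward, and $\gm_e\in\mathcal K_{\yy_e}$ for every edge $e$.
\end{enumerate}
\end{thm}
\begin{proof}
Statement (i) implies (iii) by Theorem~\ref{thm:HJ}, and (ii) implies (iii) by definition.

Assume (iii). By Lemma~\ref{lem:dense}, $G$ is consistent and every mode satisfies Lemma~\ref{lem:key}(c). So every mode is inward. It follows that $\ww_{\yy}(\bb)\in\mathcal K_{\yy}$ for every mode $\bb$, and hence for every $\bb\in\FF$. If $\ff_{\kk}$ has a positive steady state, then $\ww_{\yy}(\kk)$ is a positive multiple of such a vector. Thus $\ww_{\yy}(\kk)\in\mathcal K_{\yy}$ for a dense set of $\kk$. The cone $\mathcal K_{\yy}$ is closed, so this holds for all $\kk\in\rrp^E$. Taking for $\kk$ the unit vector of the edge $e$ gives $\gm_e\in\mathcal K_{\yy_e}$. This proves (iv).

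Assume (iv), and let $\kk\in\rrpp^E$. By Lemma~\ref{lem:WR} and Theorem~\ref{thm:boros}, $\ff_{\kk}$ has a positive steady state. By Lemma~\ref{lem:glue}(ii) it has a complex-balanced realization, which proves (i). By Lemmas~\ref{lem:span} and~\ref{lem:WR}, the associated linear space of this realization is $S$. So Theorem~\ref{thm:HJ} gives (ii).
\end{proof}

\begin{cor}\label{cor:WR}
Suppose $\ff_{\kk}$ has a weakly reversible realization for all rate constants, as it does when $G$ is weakly reversible. Then statements (i)--(iv) hold if and only if all modes of $G$ are inward.
\end{cor}
\begin{proof}
If all modes are inward, then Theorem~\ref{thm:boros} and Lemma~\ref{lem:glue}(ii) give (i). The converse is part of (iv).
\end{proof}

The last condition in (iv) cannot be dropped in general. The network $0\to X+Y$, $X+Y\to X$, $X+Y\to Y$, taken from~\cite{BCDP}, is consistent, and its only mode is inward. It has a positive steady state only when its last two rate constants are equal.

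\begin{ex}\label{ex:schlogl}
The equivalence of (i) and (ii) fails for individual rate constants. The network $0\rightleftharpoons X$, $2X\rightleftharpoons3X$ generates
\[
 \dot x=1-2x+2x^2-x^3=(1-x)(1-x+x^2),
\]
which is quasi-thermodynamic with centre $1$. Suppose it had a complex-balanced realization. The rate constants $J$ of that realization would be balanced, since $1$ is the only positive steady state. Let $h(y)=|y-3/2|$, and let $h'(y)$ be a subgradient. By convexity,
\[
 0=\sum_{y,y'}J_{yy'}\big(h(y')-h(y)\big)\ge\sum_yh'(y)\,w_y=-1+2+2-1,
\]
which is false. In this network the mode $\{X\to0,\ 2X\to3X\}$ is not inward.
\end{ex}

\begin{ex}\label{ex:three}
Consider the network in Figure~\ref{fig:three}(a):
\[
 Y\rightleftharpoons3X+Y,\qquad 3X\rightleftharpoons3Y,\qquad X\rightleftharpoons X+3Y .
\]
Its three segments have no common point. There are five modes. Three of them are the reversible pairs. The fourth has sources $\yy_1=(0,1)$, $\yy_2=(3,0)$, $\yy_3=(1,3)$ and vectors $\ww_1=(3,0)$, $\ww_2=(-3,3)$, $\ww_3=(0,-3)$. With indices modulo $3$,
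\[
 \ww_i=\tfrac67(\yy_{i+1}-\yy_i)+\tfrac37(\yy_{i+2}-\yy_i),
\]
so this mode is inward. The fifth is its mirror image under $X\leftrightarrow Y$. By Corollary~\ref{cor:WR} there is a complex-balanced realization for all rate constants. There is never a \WRz\ realization: each source has one edge and the modes overlap, so the algorithm of~\cite{CJY} fails at its first test.
\end{ex}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,>=stealth,shorten >=2pt,shorten <=2pt]
\foreach \o/\l in {0/a,5/b,10/c}{
 \begin{scope}[xshift=\o cm]
 \draw[gray!40,thin] (0,0) grid (3,3);
 \node at (1.5,-0.6) {(\l)};
 \foreach \p in {(0,1),(3,0),(1,3)} \fill[blue] \p circle (2pt);
 \end{scope}}
\foreach \p in {(3,1),(0,3),(1,0)} \fill[blue] \p circle (2pt);
\draw[<->,thick,blue] (0,1)--(3,1);
\draw[<->,thick,blue] (3,0)--(0,3);
\draw[<->,thick,blue] (1,0)--(1,3);
\begin{scope}[xshift=5cm]
\fill[blue,opacity=0.12] (0,1)--(3,0)--(1,3)--cycle;
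\draw[->,thick,blue] (0,1)--(3,1);
\draw[->,thick,blue] (3,0)--(0,3);
\draw[->,thick,blue] (1,3)--(1,0);
\end{scope}
\begin{scope}[xshift=10cm]
\draw[<->,thick,blue] (0,1)--(3,0);
\draw[<->,thick,blue] (3,0)--(1,3);
\draw[<->,thick,blue] (1,3)--(0,1);
\end{scope}
\end{tikzpicture}
\caption{(a) The network of Example~\ref{ex:three}. (b) A mode, whose edges start into the triangle of its sources. (c) The \WRz\ realization of that mode.}
\label{fig:three}
\end{figure}

\begin{ex}\label{ex:hub}
Call a vertex $\vv t$ a \emph{hub} if, for every $\bb\in\FF$ and every vertex $\yy\ne\vv t$, the flux entering $\yy$ from vertices other than $\vv t$ is at most the flux leaving $\yy$. A network with a hub is modewise \WRz. To see this, keep the fluxes out of all $\yy\neq\vv t$, and replace the edges out of $\vv t$ by edges $\vv t\to\yy$ that make up the shortfall at each $\yy$. The new weights are balanced at each $\yy\ne\vv t$, hence also at $\vv t$. The old and the new net direction vectors both sum to zero and agree away from $\vv t$, so they agree at $\vv t$. Theorem~\ref{thm:HJ} gives \eqref{eq:flux}, and Lemma~\ref{lem:key} applies.

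The target of a single-target network and the centre of a reversible star are hubs. Another example is the titration network
\[
 0\rightleftharpoons X_i\quad(1\le i\le k),\qquad X_i+X_j\rightleftharpoons C_{ij}\to0\quad(\{i,j\}\in P),
\]
where $P$ is any non-empty set of pairs. It has deficiency $|P|$ and is not weakly reversible. The steady state equation for $C_{ij}$ shows that $0$ is a hub. Moving a little weight from $0\to X_i$ and $0\to X_j$ to new edges $0\to X_i+X_j$ gives a weakly reversible realization. So statements (i)--(iv) hold.

One feed reaction $0\to C_{ij}$ destroys the property. It creates the mode
\[
 0\to C_{ij},\quad C_{ij}\to X_i+X_j,\quad X_i\to0,\quad X_j\to0 .
\]
The sources of this mode are affinely independent, and its edge vector at $C_{ij}$ equals $(X_i-C_{ij})+(X_j-C_{ij})-(0-C_{ij})$, which has a negative coefficient. Hence there is an open set of rate constants for which \eqref{eq:H} fails for every $\xx^*$.
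\end{ex}

\subsection{An algorithm, and the complexity of the problem}\label{sec:alg}

Even a \WRz\ network can have exponentially many modes. Algorithm~\ref{alg} does not list them, and examines half-spaces instead. A \df{circuit} is a non-zero vector of $\ker\mm\Gamma$ with minimal support. Gaussian elimination gives a basis of $\ker\mm\Gamma$ consisting of circuits.

\begin{lem}\label{lem:blocks}
Let $G$ be consistent, and fix a basis of $\ker\mm\Gamma$ consisting of circuits. The blocks form the finest partition of $V_s$ in which the sources of each basis vector lie in one class.
\end{lem}
\begin{proof}
Say that a partition of $V_s$ \emph{splits} if, for each class, restricting a vector of $\ker\mm\Gamma$ to the edges with sources in that class gives a vector of $\ker\mm\Gamma$. If a partition splits, then by minimality the sources of each circuit lie in one class. Conversely, a partition splits if $\ker\mm\Gamma$ is spanned by vectors that each have their sources in one class. So every spanning set of circuits determines the same partition, namely the finest one that splits. The modes form such a set.
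\end{proof}

For a block $B$, put $m_B=|B|$ and $s_B=\dim S(B)$. For $\yy\in B$, let $\mathcal U_{\yy}$ contain one non-zero rational vector from each ray of $S(B)$ that is orthogonal to $s_B-1$ linearly independent vectors $\yy'-\yy$ with $\yy'\in B$.

\begin{algorithm}[ht]
\caption{(Complex-balanced realizations for all rate constants)}\label{alg}
\begin{algorithmic}[1]
\REQUIRE A network $G$.
\ENSURE \texttt{Yes} if the statements of Theorem~\ref{thm:main} hold, and \texttt{No} otherwise.
\STATE If $\FF_>=\emptyset$, return \texttt{No}.
\STATE Compute the blocks by Lemma~\ref{lem:blocks}.
\STATE If $S(B)\not\subseteq S$ for some block $B$, or $\gm_e\notin\mathcal K_{\yy_e}$ for some edge $e$, return \texttt{No}.\label{line:cone}
\FOR{each block $B$, each $\yy\in B$, and each $\uu\in\mathcal U_{\yy}$}
\STATE Let $E'=\{e\in E:\yy_e\in B,\ \ip{\uu}{\yy_e-\yy}\le0\}$.
\STATE If some $\bb\in\FF$ supported in $E'$ has $\ip{\uu}{\ww_{\yy}(\bb)}\ge1$, return \texttt{No}.\label{line:lp}
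\ENDFOR
\STATE Return \texttt{Yes}.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:alg}
Algorithm~\ref{alg} is correct. It solves at most
\[
 1+|E|+2\sum_Bm_B\binom{m_B-1}{s_B-1}
\]
linear programs of polynomial size. It runs in polynomial time on each of the following classes: networks of bounded rank; networks with bounded $\delta+\ell$; and networks whose components have bounded deficiency and linearly independent associated linear spaces.
\end{thm}
\begin{proof}
Suppose (iv) holds. By Lemma~\ref{lem:WR} the algorithm passes line~\ref{line:cone}. Any $\bb\in\FF$ supported in $E'$ is a non-negative combination of inward modes supported in $E'$. For each of them, $\ww_{\yy}(\cc)$ is a non-negative combination of vectors $\yy'-\yy$ with $\ip{\uu}{\yy'-\yy}\le0$. So $\ip{\uu}{\ww_{\yy}(\bb)}\le0$, and the output is \texttt{Yes}.

Suppose (iv) fails but the algorithm passes line~\ref{line:cone}. Then some mode $\cc$ violates the inward condition at a source $\yy$. Let $B$ be the block containing $V(\cc)$, and let $\ww=\ww_{\yy}(\cc)$. By line~\ref{line:cone}, $\ww\in S(B)$. By Farkas' lemma there is $\uu_0\in S(B)$ with $\ip{\uu_0}{\ww}>0$ and $\ip{\uu_0}{\yy'-\yy}\le0$ for all $\yy'\in V(\cc)$.

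Define a cone $Q\subseteq S(B)$ by one inequality for each $\yy'\in B$: require $\ip{\uu}{\yy'-\yy}\le0$ if $\uu_0$ satisfies this, and $\ip{\uu}{\yy'-\yy}\ge0$ otherwise. The vectors $\yy'-\yy$ span $S(B)$, so $Q$ is pointed, and its extreme rays are generated by elements of $\mathcal U_{\yy}$. Since $\uu_0\in Q$, one of these generators $\uu$ has $\ip{\uu}{\ww}>0$. For this $\uu$, a multiple of $\cc$ satisfies the test in line~\ref{line:lp}. So the output is \texttt{No}.

The count follows from $|\mathcal U_{\yy}|\le2\binom{m_B-1}{s_B-1}$. Let $a_B=m_B-1-s_B$ be the number of independent affine relations in $B$. The binomial coefficient is at most $m_B^{\min(s_B-1,\,a_B+1)}$. After line~\ref{line:cone} we have $s_B\le s$ and $\sum_Bs_B\ge s$, so
\[
 \sum_Ba_B\le|V|-1-s=\delta+\ell-1 .
\]
This handles the first two classes. In the third class each mode, and hence each block, lies in one component. Then $a_B$ is at most the number of independent affine relations in that component, which is its deficiency.
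\end{proof}

Weak reversibility and deficiency can be computed in polynomial time. The next theorem shows that, unless $\mathrm P=\mathrm{NP}$, no criterion of that kind describes the class in Theorem~\ref{thm:main}. The reduction exploits degenerate linear dependencies, a known source of hardness in linear programming~\cite{CKM}.

\begin{thm}\label{thm:hard}
Deciding whether a network satisfies the statements of Theorem~\ref{thm:main} is coNP-complete. This remains true for reversible networks in which each vertex is the source of one edge and the coordinates are written in unary.
\end{thm}
\begin{proof}
Consistency and, for consistent networks, the conditions $\gm_e\in\mathcal K_{\yy_e}$ can be checked in polynomial time. The support of a mode that is not inward is a certificate that can be checked by linear programming. So the problem is in coNP.

For hardness, take a simple directed graph on $\{1,\dots,N\}$ with $N\ge3$. It is NP-complete to decide whether it has a Hamiltonian path from $1$ to $N$~\cite{GJ}.

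\emph{The network.} Let $\vv e_1,\dots,\vv e_N$ be the standard basis of $\rr^N$. In $\rr^N\times\rr$, put
\[
 \vv g_a=(\vv e_j-\vv e_i,\,1)\ \text{ for each arc }a=(i,j),\qquad
 \vv g_0=(\vv e_1-\vv e_N,\,1-N),\qquad \vv d=(\vv0,1).
\]
Let $\Delta=2N$, $R=(N+1)\Delta$ and $T=R(\Delta+1)$. The network has the reversible pairs
\[
 -T\vv g_a\rightleftharpoons T\vv g_a\ \text{ for each arc }a,\qquad
 \vv d-T\vv g_0\rightleftharpoons\vv d+T\vv g_0 .
\]
These vertices are all distinct. Translating by $TN\vv1$ puts them in $\zzp^{N+1}$, with coordinates $O(N^4)$. Translation does not affect whether a mode is inward, so we ignore it. By Corollary~\ref{cor:WR}, it suffices to show that some mode fails to be inward exactly when the Hamiltonian path exists.

\emph{The modes.} Each reversible pair is an inward mode. The other modes correspond to the minimally dependent subfamilies $\{\vv g_b:b\in Z\}$, together with signs $\vv h_b=\pm\vv g_b$ such that $\sum_{b\in Z}c_b\vv h_b=\vv0$ with all $c_b>0$. The sources are $\yy_b=-T\vv h_b$ for $b\ne0$, and $\yy_0=\vv d-T\vv h_0$. The net direction vector at $\yy_b$ is a positive multiple of $\vv h_b$. It points from $\yy_b$ towards $\vv0$ if $b\neq0$, and towards $\vv d$ if $b=0$. Let $H=\Span\{\vv g_b:b\in Z\}$. There are three cases.

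If $0\notin Z$, then $\sum_bc_b\yy_b=\vv0$. So $\vv0$ is in the convex hull of the sources, and the mode is inward.

If $0\in Z$ and $\vv d\notin H$, then $\yy_0-\yy_b\notin H$ for $b\in Z\setminus\{0\}$. By Lemma~\ref{lem:rel}, the mode is not inward.

If $0\in Z$ and $\vv d\in H$, write $\vv d=\sum_{b\in Z}\pi_b\vv h_b$ with $\pi_0=0$. Consider the matrix whose columns are $\vv d$, $\vv g_0$ and the $\vv g_a$. Its first $N$ rows form a totally unimodular matrix. Expanding along the last row, when it is present, shows that all its minors have absolute value at most $\Delta$. By Cramer's rule $|\pi_b|\le\Delta$, and we may scale the $c_b$ to be integers between $1$ and $\Delta$. Since $|Z\setminus\{0\}|\le N+1$, the number
\[
 \theta=\frac{\sum_{b\ne0}c_b}{T+\sum_b\pi_b}\quad\text{satisfies}\quad 0<\theta\le\frac{R}{T-R}=\frac1\Delta .
\]
Also $c_0|\pi_b|/T\le\Delta^2/T\le1$. So the numbers $\mu_b=c_b+c_0\pi_b/T$ and $\nu_b=c_b-\theta\pi_b$ are non-negative, and $\mu_0=\nu_0=c_0>0$. We compute
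\[
 \sum_b\mu_b\yy_b=-c_0\vv d+c_0\vv d=\vv0,\qquad
 \sum_b\nu_b(\yy_b-\vv d)=\Big(T\theta-\sum_{b\ne0}\nu_b\Big)\vv d=\vv0 .
\]
Thus both $\vv0$ and $\vv d$ lie in the convex hull of the sources, and the mode is inward.

\emph{The second case occurs exactly when the path exists.} The projection onto $\rr^N$ has kernel $\rr\vv d$. If $\vv d\notin H$, it is injective on $H$, so the projected family is minimally dependent too. The projected vectors are the incidence vectors of arcs, where $0$ stands for an extra arc $(N,1)$. Hence $Z\setminus\{0\}$ is a simple path from $1$ to $N$, with directions ignored. The dependency is $\vv g_0+\sum_a\sigma_a\vv g_a=\vv0$, where $\sigma_a=1$ on forward arcs and $\sigma_a=-1$ on backward arcs. Its last coordinate gives $\sum_a\sigma_a=N-1$. A simple path has at most $N-1$ arcs, so this path is directed and Hamiltonian.

Conversely, suppose the arcs $a$ of a Hamiltonian path from $1$ to $N$ are given. Then $\vv g_0+\sum_a\vv g_a=\vv0$, and the projections of the $\vv g_a$ are linearly independent. So this family is minimally dependent, and the projection is injective on its span. Hence $\vv d\notin H$.
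\end{proof}

\subsection{Persistence under deletion of edges and affine maps}\label{sec:pers}

An \df{affine image} of a network is obtained by applying a map $\yy\mapsto\mm A\yy+\vv b$ to its vertices. Here $\mm A$ is a non-singular integer matrix, and $\vv b$ is an integer vector that puts the new vertices in $\zzp^n$. Having deficiency zero is preserved by affine images and by the deletion of edges. So is being modewise \WRz: an affine image has the same modes, and the modes of a subnetwork are modes of the whole network. (For the affine invariance of disguised toricity, see~\cite{HSSY}.) We now show that no larger class with these two closure properties can guarantee persistence.

\begin{lem}\label{lem:escape}
If $G$ is not modewise \WRz, then some affine image of a subnetwork of $G$ has rate constants for which there is a positive steady state and a positive solution that converges to the boundary of $\rrpp^n$.
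\end{lem}
\begin{proof}
Let $\cc$ be a mode that is not inward, with $\yy_i$ and $\ww_i$ as in Lemma~\ref{lem:key}. That lemma gives $\uu\in\zz^n\setminus\{\vv0\}$ and $\zv\in\rr^n$ with
\[
 \sigma=\sum_{i\in I(\uu)}e^{\ip{\yy_i}{\zv}}\ip{\ww_i}{\uu}>0 .
\]
Keep the edges in $\supp\cc$, with rate constants $c_e$. Apply an affine map whose matrix $\mm A$ has first row $-\uu^\top$. The new vector field is $\vv g(\xx)=\sum_i\xx^{\mm A\yy_i+\vv b}\mm A\ww_i$, and $\vv g(\vv1)=\vv0$.

The exponent of $x_1$ takes its least value $k$ exactly for $i\in I(\uu)$. So $\vv g=x_1^k\vv h$ with $\vv h$ polynomial. Let $\vv\zeta$ solve $\mm A^\top\vv\zeta=\zv$, and let $\vv p=(0,e^{\zeta_2},\dots,e^{\zeta_n})$. Then
\[
 h_1(\vv p)=-e^{\ip{\vv b}{\vv\zeta}-k\zeta_1}\,\sigma<0 .
\]
Hence the orbit of $\vv h$ through $\vv p$ lies in $\rrpp^n$ just before it reaches $\vv p$. On $\rrpp^n$ the field $\vv g$ is a positive multiple of $\vv h$. So a solution of $\dot\xx=\vv g(\xx)$ follows the same arc and converges to $\vv p$.
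\end{proof}

The converse uses a recent theorem of OpenAI~\cite{OAI}: \emph{every positive solution of a weakly reversible mass-action system with vertices in $\zzp^n$ exists for all $t\ge0$ and stays in a compact subset of $\rrpp^n$.} Combined with Theorem~\ref{thm:HJ} and LaSalle's principle, it shows that positive solutions of complex-balanced systems converge to a positive steady state. This is the Global Attractor Conjecture; see~\cite{LH} for the deduction and for its formalization by Shah and Guo, and~\cite{Cra} for an earlier proposed proof. The theorem of~\cite{OAI} is a preprint accompanied by a Lean proof. We use it only for the implication (i)$\Rightarrow$(ii) below.

\begin{thm}\label{thm:pers}
For a network $G$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ is modewise \WRz.
\item For every affine image of a subnetwork of $G$, and all rate constants that admit a positive steady state, every positive solution converges to a positive steady state.
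\item For the same systems, no positive solution converges to a boundary point of $\rrpp^n$.
\end{enumerate}
\end{thm}
\begin{proof}
Under (i), each system in (ii) comes from a modewise \WRz\ network. By Lemma~\ref{lem:glue}(ii) it has a complex-balanced realization with vertices in $\zzp^n$, so the theorem just quoted gives (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Lemma~\ref{lem:escape}.
\end{proof}

In particular, for a network satisfying Theorem~\ref{thm:main} and for any rate constants, the steady state in each invariant polyhedron attracts that whole polyhedron.

\subsection{Unspecified coefficients and detailed balance}\label{sec:ext}

The proofs in Sections~\ref{sec:modes} and~\ref{sec:all} never use the targets of the edges of $G$. They remain valid for any finite family of pairs $(\yy_e,\gm_e)$ with $\yy_e\in\zzp^n$ and $\gm_e\in\rr^n\setminus\{\vv0\}$. This gives the following result.

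\begin{thm}\label{thm:poly}
Let $\yy_1,\dots,\yy_m\in\zzp^n$ be distinct, and let $\mm W$ have non-zero columns $\ww_1,\dots,\ww_m\in\rr^n$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For all $a_i>0$, the system $\dot\xx=\sum_ia_i\xx^{\yy_i}\ww_i$ has a complex-balanced realization.
\item For all $a_i>0$, this system satisfies the entropy inequality with some centre.
\item The supports of the extreme rays of $\ker\mm W\cap\rrp^m$ cover $\{1,\dots,m\}$. For each such support $U$ and each $i\in U$, we have $\ww_i\in\Cone\{\yy_j-\yy_i:j\in U\}$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:main} to the pairs $(\yy_i,\ww_i)$. Statement (iii) says that this family is consistent and its modes are inward. Each $i$ then lies in an inward mode, so $\ww_i\in\mathcal K_{\yy_i}$ holds automatically.
\end{proof}

Thus the criterion of~\cite{CJY} for a \WRz\ realization becomes the criterion for a complex-balanced realization for all coefficients when ``partition'' is replaced by ``cover''.

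A system is \df{detailed-balanced} if its fluxes satisfy $J_{\yy\yy'}=J_{\yy'\yy}$ at one positive steady state. They then do so at every positive steady state~\cite{HJ}. Recall that $\mm M(\vv b)=\sum_eb_e\gm_e\yy_e^\top$.

\begin{thm}
The field $\ff_{\kk}$ has a detailed-balanced realization for all rate constants if and only if $G$ satisfies Theorem~\ref{thm:main}(iv) and $\mm M(\vv b)$ is symmetric for every $\vv b\in\ker\mm\Gamma$.
\end{thm}
\begin{proof}
Suppose the realizations exist. They are complex-balanced, so (iv) holds. For $\bb\in\FF_>$ the state $\vv1$ is steady, so $\ff_{\bb}$ is realized by symmetric weights $J$. Then
\[
 \mm M(\bb)=\sum_{\yy}\ww_{\yy}(\bb)\,\yy^\top=-\tfrac12\sum_{\yy,\yy'}J_{\yy\yy'}(\yy'-\yy)(\yy'-\yy)^\top
\]
is symmetric. Since $\FF_>$ spans $\ker\mm\Gamma$, this proves necessity.

Conversely, let $\cc$ be a mode with sources $\yy_1,\dots,\yy_p$, and put $\vv v_i=\yy_i-\yy_1$. Its net direction vectors sum to zero, so
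\[
 \mm M(\cc)=\sum_{i\neq j}J^{\cc}_{ij}(\vv v_j-\vv v_i)\vv v_i^\top .
\]
The vectors $\vv v_2,\dots,\vv v_p$ are linearly independent. So the symmetry of $\mm M(\cc)$ gives $J^{\cc}_{ij}=J^{\cc}_{ji}$ for $i,j\ge2$, and balance at $\yy_i$ then gives $J^{\cc}_{i1}=J^{\cc}_{1i}$. By Theorem~\ref{thm:main} a positive steady state exists for all rate constants, and the realization in Lemma~\ref{lem:glue}(ii) has symmetric fluxes there.
\end{proof}

\begin{rmk}
As in the definition of Horn and Jackson, we require \eqref{eq:H} on the whole positive orthant. When $s<n$, we do not characterize the networks for which it holds only on the invariant polyhedron of $\xx^*$. We also leave open whether the problem in Theorem~\ref{thm:hard} can be solved in polynomial time for bounded deficiency and an unbounded number of components.
\end{rmk}

\end{document}
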